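\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumerate}

\newtheoremstyle{theoremstyle}{10pt}{5pt}{\itshape}{}{\bfseries}{:}{.5em}{}
\theoremstyle{theoremstyle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\KGL}{\mathsf{KGL}}
\newcommand{\MU}{\mathsf{MU}}
\newcommand{\MZ}{\mathsf{M}\mathbf{Z}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\AAA}{\mathsf{A}}
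\newcommand{\MMM}{\mathsf{M}}
\newcommand{\NNN}{\mathsf{N}}
\newcommand{\Ph}{\mathsf{Ph}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\yy}{\mathsf{y}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\cont}{\mathfrak{c}}

\title{{\bf Ring structures on motivic\\ Landweber exact spectra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The motivic Landweber exact functor theorem produces ring spectra up to
phantom maps. We determine the base schemes over which this qualification can
be removed. Every Landweber exact algebra gives a commutative ring spectrum
over $S$ if and only if $-1$ has roots of all $2$-power orders on the
seminormalization of $S$. The same condition governs associativity,
commutativity and functoriality separately. No condition on $S$ is needed for
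theories of height at most one at the prime $2$, whatever their heights at odd
primes. The counterexamples are elliptic cohomology theories.
\end{abstract}

\tableofcontents

\section{Introduction}
In topology, an evenly graded Landweber exact algebra determines a homotopy
commutative ring spectrum, and it does so functorially. The reason is that there
are no nonzero phantom maps of even degree between the spectra involved
\cite[\S 2.1]{HS}. This paper settles the corresponding question in motivic
homotopy theory.
\vspace{0.1in}

Let $S$ be a noetherian scheme of finite Krull dimension and $\LL=\MU_*$ the
Lazard ring. Naumann, Spitzweck and {\O}stv{\ae}r \cite[Theorem 8.7]{NSO} proved
that for every Landweber exact Adams graded $\LL$-module $\MMM$ there is a Tate
object $\EE$ of $\SH(S)$ and an isomorphism of homology theories
\begin{equation}\label{landweber}
\EE_{**}(-)\cong\MGL_{**}(-)\otimes_{\LL}\MMM .
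\end{equation}
We call any such $\EE$ a \emph{Landweber spectrum} for $\MMM$. When $\MMM$ is an
algebra they obtain a quasi-multiplication on $\EE$, that is, a multiplication
which is unital, associative and commutative up to phantom maps. Annala, Hoyois
and Iwasa \cite[Theorem 1.9]{AHI} extended the construction to motivic spectra
without homotopy invariance and organized it into a symmetric monoidal functor.
Its target is again a category of spectra modulo phantom maps.

Actual ring structures are known in special cases, for instance when the
topological cooperations are projective \cite[Theorem 9.7, Remark 9.8]{NSO}, and
for Morava $E$-theories \cite{MG}. In general one has had to work with weak ring
spectra, as in \cite{Levine}; the same difficulty is discussed for Real spectra
in \cite{KLW}. A comment preceding \cite[Lemma 8.6]{NSO} cautions against
expecting more, but no example is given there.

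Our first result removes the phantom ambiguity over every base, under a
hypothesis which concerns the prime $2$ alone, see Theorem \ref{realization}.
Here $v_1$ denotes a generator of $\MU_2\cong\Z$.

\begin{theorem*}
On Landweber exact modules with $\MMM/(2,v_1)\MMM=0$, the Landweber spectra can
be chosen to form a functor to $\SH(S)$ which respects multilinear maps. In
particular, every Landweber exact algebra with this property is represented by a
commutative monoid in $\SH(S)$.
\end{theorem*}

This applies to all theories in which $2$ is invertible. Whether the hypothesis
can be dropped turns out to be an arithmetic property of the base. Let $S^{\sn}$
be the seminormalization of $S_{\mathrm{red}}$. It equals $S$ when $S$ is
regular, which is the setting of \cite{NSO}. By a \emph{product} on a Landweber
spectrum $\EE$ for an algebra $\AAA$ we mean a map $\EE\wedge\EE\to\EE$ in
$\SH(S)$ which induces the ring structure of
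$\EE_{**}\cong\MGL_{**}\otimes_\LL\AAA$. The main result reads as follows, see
Theorem \ref{main}.

\begin{theorem*}
The following conditions on $S$ are equivalent.
\begin{enumerate}[(i)]
\item For every $r\geq 1$, the element $-1$ is a $2^r$th power in $\OO(S^{\sn})$.
\item The Landweber spectra of all Landweber exact modules can be chosen to form
a functor to $\SH(S)$ which respects multilinear maps.
\item Every Landweber exact ring theory is represented by a commutative monoid
in Tate spectra.
\item Every Landweber exact algebra has a Landweber spectrum with an associative
product.
\item Every Landweber exact algebra has a Landweber spectrum with a commutative
product.
\item The Landweber spectra of all Landweber exact modules can be chosen to form
a functor to $\SH(S)$.
\end{enumerate}
\end{theorem*}

Thus the topological statement carries over to all schemes over $\F_2$, over
$\Q(\mu_{2^\infty})$, or over a separably closed field. It fails over $\Z$, over
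the real numbers, over number fields and over finite fields of odd
characteristic. The failure occurs already at height two, so the height bound in
the first theorem is sharp. The following is proved in Section
\ref{section:elliptic}.

\begin{theorem*}
For every $r\geq 1$ there is an elliptic curve over a two-dimensional regular
local ring, with Landweber exact formal group law, which has the following
property. If $-1$ is not a $2^r$th power in $\OO(S^{\sn})$, then its Landweber
spectra over $S$ admit neither an associative nor a commutative product. For
$r=1$ there is also an explicit example over a finitely generated
$\Z_{(2)}$-algebra.
\end{theorem*}

We comment briefly on the proofs. Over $\Z$, the phantom maps into the Landweber
spectrum of $\NNN$ form an $\Ext^1$-group with coefficients in
$\NNN\otimes\Z^\times$. To see this we adapt the resolutions of evenly generated
spectra due to Hovey and Strickland \cite[\S 2.1]{HS}. The coefficients come
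from Spitzweck's analysis of $\MGL$ over Dedekind domains \cite{Spitzweck}. That
analysis holds integrally by the recent theorem of Bachmann and Hopkins
\cite{BH}, which completes the work of Hopkins, Morel and Hoyois \cite{Hoyois}.
The $\Ext^1$-group is nonzero in general, but it dies when $\Z^\times$ is
embedded into a divisible group. This gives the positive results.

Conversely, a commutative product yields a cup-$1$ square on the coefficient
ring. Operations of this kind are classical, and Strickland used them to study
commutativity of quotients of $\MU$ \cite{Strickland}. An associative product
yields a related operation as soon as the coefficients contain a root of $2$.
Both operations detect the topological Hopf map, whose image in $\MGL_{1,0}$ is
$v_1[-1]$. We prove that they are $v_1$-adically continuous, and then construct
dense subrings of a power series ring which no such operation preserves. For
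general $r$ the construction is a transfinite induction of the kind used to
realize endomorphism rings of modules, cf.~\cite{GT}. The resulting rings are
not explicit, and we do not know whether finitely generated examples exist for
every $r$.

\section{Preliminaries on commuting homotopies}
Let $\mathcal C$ be a stable presentably symmetric monoidal $\infty$-category
with unit $\one$. We identify the fundamental group of the space of maps $X\to Y$,
at any base point, with $[\Sigma X,Y]$. Throughout the paper $\eta$ denotes the
\emph{topological} Hopf map $\Sigma\one\to\one$.

A finite set $I$ determines the endomorphism $\one\to\bigoplus_I\one\to\one$ of
degree $|I|$, and products of sets correspond to tensor products of maps. By the
Barratt--Priddy--Quillen theorem, a permutation of $I$ determines the loop $\eta$
if it is odd and the trivial loop if it is even. Hence
\begin{equation}\label{bpq}
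\text{the interchange of the coordinates of $I\times I$ determines }
\tbinom{|I|}{2}\eta .
\end{equation}

\begin{lemma}\label{root}
Suppose $f\colon X\to X$ satisfies $f^n=2$ in $[X,X]$ for some $n\geq1$. Then there
is a map $\omega\colon\Sigma X\to X$ such that
\[
\sum_{i=0}^{n-1}f^{n-1-i}\,\omega\, f^{i}=\eta\otimes\id_X .
\]
\end{lemma}
\begin{proof}
We work in the homotopy $2$-category of $\mathcal C$, which we may take to be
strict. Since $2=2\otimes\id_X$ is natural in $X$, there are homotopies
$c_g\colon 2\circ g\Rightarrow g\circ 2$ for $g\colon X\to X$. They are natural
with respect to homotopies of $g$, and $c_{gg'}=(gc_{g'})\cdot(c_gg')$. The loop
$c_2$ comes from interchanging the coordinates of $\{1,2\}^2$, so it equals
$\eta\otimes\id_X$ by (\ref{bpq}).

Choose $\gamma\colon f^n\Rightarrow 2$ and put
\[
d_g\equiv(g\gamma^{-1})\cdot c_g\cdot(\gamma g)\colon f^ng\Rightarrow gf^n .
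\]
Again $d_{gg'}=(gd_{g'})\cdot(d_gg')$. For $g=f^j$ the homotopy $d_g$ is a loop at
$f^{n+j}$ and defines $\omega_j\in[\Sigma X,X]$. We get
$\omega_{i+j}=f^i\omega_j+\omega_if^j$, and therefore
$\omega_n=\sum_i f^{n-1-i}\omega_1f^i$. On the other hand, naturality gives
$c_{f^n}=(\gamma^{-1}2)\cdot c_2\cdot(2\gamma)$. By the interchange law,
$d_{f^n}$ is then the conjugate of $c_2$ by the horizontal composite
$\gamma*\gamma\colon f^nf^n\Rightarrow 2\circ 2$. Thus $\omega_n=\eta\otimes\id_X$,
and we take $\omega=\omega_1$.
\end{proof}

Next we recall the cup-$1$ square. Let $\Z$ act on $X\otimes X$ through the
symmetry $\tau$, and let $D(X)$ be the homotopy orbits. There is a natural
cofiber sequence
\begin{equation}\label{torus}
X\otimes X\xrightarrow{1-\tau}X\otimes X\longrightarrow D(X)
\longrightarrow\Sigma X\otimes X .
\end{equation}
We have $D(\one)=S^1_+\otimes\one$. Let $\iota\colon\Sigma\one\to D(\one)$ be the
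fiber of the augmentation $D(\one)\to\one$. Suppose $\mu\colon X\otimes X\to X$
satisfies $\mu\tau=\mu$ in the homotopy category, and choose an extension
$\bar\mu\colon D(X)\to X$. For $x\in[\one,X]$ put
\[
Q(x)\equiv\bar\mu\circ D(x)\circ\iota\in[\Sigma\one,X].
\]

\begin{lemma}\label{cupone}
\begin{enumerate}[(i)]
\item There is a map $b\colon\Sigma X\otimes X\to X$ such that
$Q(x+y)=Q(x)+Q(y)+b(x\otimes y)$ for all $x$ and $y$.
\item For $j\in\Z$ we have $Q(jx)=j^2Q(x)+\binom j2\eta\,\mu(x\otimes x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$: There is a splitting
$D(Y\oplus Z)\cong D(Y)\oplus D(Z)\oplus(S^1_+\otimes Y\otimes Z)$, natural in $Y$
and $Z$. The diagonal $\one\to\one\oplus\one$ carries $\iota$ to
$(\iota,\iota,t)$ for some $t\colon\Sigma\one\to S^1_+\otimes\one$. Write $x+y$ as
the composite of the diagonal, $x\oplus y$ and the fold map. This gives the
formula, with $b$ the composite
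\[
\Sigma X\otimes X\xrightarrow{t\otimes\id}S^1_+\otimes X\otimes X
\longrightarrow D(X\oplus X)\longrightarrow D(X)\xrightarrow{\bar\mu}X .
\]
$(ii)$: It suffices to show $D(j)\iota=j^2\iota+\binom j2\eta$ in the first stable
homotopy group $\Z\iota\oplus(\Z/2)\eta$ of $S^1_+$. The first component is given
by (\ref{torus}). The second is $Q(j)$ for the topological sphere spectrum, with
$\bar\mu$ the augmentation. It equals $\binom j2\eta$ for $j\geq 0$ by
(\ref{bpq}), and hence for all $j$ by $(i)$.
\end{proof}

\section{Conventions}
Base schemes are noetherian of finite Krull dimension. The category
$\SH(S)_\TT$ of Tate objects is the localizing subcategory generated by the
spheres $S^{p,q}$. A map of Tate objects is an isomorphism if it is one on
$\pi_{**}$. Finite means compact. The pullback of $X\in\SH(\Z)$ to $S$ is written
$X_S$. Results of \cite{NSO} are numbered as in the arXiv version.

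We halve the topological gradings of $\LL$ and of $\Gamma\equiv\MU_*\MU$. Modules,
algebras and comodules over these are graded, algebras are commutative, and
$\Hom$ and $\Ext$ refer to maps of degree zero. Thus $v_1$ generates $\LL_1$, and
$\eta_R(v_1)\equiv\eta_L(v_1)$ modulo $2\Gamma$. For a motivic spectrum $X$, let
$X_{[i]}$ be the graded group which is $\pi_{2m+i,m}X$ in degree $m$. We write
$X_{[i]}(S)$ for $(X_S)_{[i]}$ and $\MGL_*X$ for $(\MGL\wedge X)_{[0]}$.

Pullbacks of Landweber spectra over $\Z$ are Landweber spectra, compatibly with
pairings. This is shown in the proofs of
\cite[Proposition 8.5, Lemma 8.6]{NSO}, which use only adjunction and the
projection formula for Tate objects, and so apply to every base scheme.

\begin{definition}
Let $\mathcal M$ be a full subcategory of the Landweber exact $\LL$-modules. A
realization of $\mathcal M$ over $S$ is a functor $\MMM\mapsto\EE_\MMM$ to
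$\SH(S)_\TT$ together with isomorphisms (\ref{landweber}) which are natural in
$\MMM$. It is multiplicative if it assigns, more generally, to every
$\LL$-multilinear map $\phi\colon\MMM_1\times\dots\times\MMM_k\to\NNN$, $k\geq0$, a
map
\[
\EE_\phi\colon\EE_{\MMM_1}\wedge\dots\wedge\EE_{\MMM_k}\longrightarrow\EE_\NNN
\]
inducing the pairing of homology theories given by $\phi$, in a way which respects
composition and permutation of the variables.
\end{definition}

For $k=0$, the map $\phi$ is an element of $\NNN_0$ and the source of $\EE_\phi$ is
$\one$. A multiplicative realization takes algebras to commutative monoids in
$\SH(S)$, algebra maps to maps of monoids, and modules to modules.

\section{Units and algebraic cobordism}
A unit $a$ on $S$ defines a class $[a]\in\MGL_{-1,-1}(S)$. We have
$[ab]=[a]+[b]$, because the geometric Hopf map acts trivially on $\MGL$. Put
$\rho\equiv[-1]$ and $U(S)\equiv\OO(S^{\sn})^\times$.

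The map $S^{\sn}\to S$ is a filtered limit of finite universal homeomorphisms with
trivial residue field extensions, and these are cdh-local isomorphisms. By
continuity and cdh descent \cite{Cisinski} it induces an isomorphism on
$\MGL_{**}$. So we have a homomorphism
\begin{equation}\label{symbol}
U(S)\longrightarrow\MGL_{-1,-1}(S),\qquad -1\longmapsto\rho .
\end{equation}

We shall use the following results.
\begin{enumerate}[(a)]
\item The quotient of $\MGL$ by polynomial generators of $\LL$ is the motivic
cohomology spectrum $\MZ$, over any base \cite[Theorem 7.2]{BH}.
\item Given (a), the slices of $\MGL$ over $\Z$ are
$s_q\MGL\cong\Sigma^{2q,q}\MZ\otimes\LL_q$, compatibly with the action of $\LL$.
Moreover $\MGL_{2m,m}(\Z)=\LL_m$, and the slice tower gives exact sequences
\[
\LL_{m+2}\otimes H^{3,2}(\Z)\to\MGL_{2m+1,m}(\Z)\to\LL_{m+1}\otimes\Z^\times\to0 .
\]
See \cite[Theorems 3.1, 6.5, Proposition 7.7]{Spitzweck}.
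\item For every $S$, the pullback $\MZ_S$ is the zero slice of the sphere. In
particular, its cohomology vanishes in negative weights. In weights zero and
one it is $H^i_{\mathrm{cdh}}(S,\Z)$ and $H^{i-1}_{\mathrm{cdh}}(S,\OO^\times)$
\cite[Theorems 1.1, 1.5]{BEM}. Finally,
$H^0_{\mathrm{cdh}}(S,\OO)=\OO(S^{\sn})$ \cite{HK}.
\end{enumerate}

\begin{proposition}\label{coefficients}
\begin{enumerate}[(i)]
\item For every $S$ there is an $\LL$-linear map
$\lambda\colon\MGL_{[1]}(S)\to\LL\otimes U(S)$ with $\lambda(\rho)=1\otimes(-1)$.
Here $U(S)$ is placed in degree $-1$.
\item We have $\MGL_{[0]}(\Z)=\LL$, and $\MGL_{[1]}(\Z)$ is the free $\LL/2$-module
on $\rho$.
\item The image of $\eta$ in $\MGL_{1,0}(S)$ is $v_1\rho$.
\end{enumerate}
\end{proposition}
\begin{proof}
$(i)$: Pull back the slice tower from $\Z$ to $S$. With $w=q-m$ we have
\[
\pi_{2m+i,m}(s_q\MGL)_S=\LL_q\otimes H^{2w-i,w}(S).
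\]
By (c) this vanishes for $i>0$ and $q\leq m$. Hence
\[
\pi_{2m+1,m}(\MGL/f_{m+2}\MGL)_S\cong\pi_{2m+1,m}(s_{m+1}\MGL)_S
=\LL_{m+1}\otimes U(S),
\]
and we let $\lambda$ be induced by $\MGL\to\MGL/f_{m+2}\MGL$. Multiplication by an
element of $\LL$ induces a map of slice towers, so $\lambda$ is $\LL$-linear by (b).
For $m=-1$ it is induced by $\MGL\to\MZ$, which sends $\rho$ to $-1$.

$(ii)$: By localization, $H^{3,2}(\Z)$ is the cokernel of the tame symbol
$K_2(\Q)\to\bigoplus_p\F_p^\times$, which is zero. So $\lambda$ is an isomorphism
over $\Z$ by (b).

$(iii)$: We may assume $S=\Spec(\Z)$. By $(ii)$, the only nonzero element of
$\MGL_{1,0}$ is $v_1\rho$. The image of $\eta$ is nonzero, since it maps to the
class $-1$ of a transposition matrix in $\KGL_{1,0}=K_1(\Z)$.
\end{proof}

\section{Phantom maps and base change}
In this section spectra are Tate objects over $\Z$, unless they carry a subscript
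$S$. Let $\yy\EE$ be the functor $[-,\EE]$ on finite Tate objects. A map $f$ is
phantom if $\yy f=0$, and $\Ph(\EE,\FF)$ denotes the group of phantom maps.

The category of finite Tate objects over $\Z$ is countable \cite{NS}. By Neeman
\cite[\S\S4, 5]{Neeman}, every transformation $\yy\EE\to\yy\FF$ is therefore
induced by a map, and every $\yy\EE$ has projective dimension at most one among
additive functors. We also recall that the value of a homology theory on $\EE$ is
the filtered colimit of its values on the finite objects $Z\to\EE$
\cite[\S2.3]{HPS}. Applying this twice gives
\begin{equation}\label{colimit}
\yy(\EE\wedge\EE')=\mathop{\mathrm{colim}}_{Z\to\EE,\ Z'\to\EE'}\yy(Z\wedge Z').
\end{equation}

\begin{definition}
A finite Tate object $X$ is pure if the $\MGL$-module $\MGL\wedge X$ is a finite
sum of modules $\Sigma^{2m,m}\MGL$. A Tate object $\EE$ is purely generated if every
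map from a finite Tate object to $\EE$ factors through a pure one.
\end{definition}

If $\EE$ is purely generated, then $\MGL_*\EE$ is a filtered colimit of free
$\LL$-modules by Proposition \ref{coefficients}$(ii)$, and hence flat. It is a
$\Gamma$-comodule by \cite[Corollary 6.3, Lemma 6.4]{NSO}.

\begin{lemma}\label{pure}
Every finite smash product of Landweber spectra is purely generated.
\end{lemma}
\begin{proof}
Pure objects are closed under finite sums, smash products and the shifts
$\Sigma^{2m,m}$, and they include $\one$. By (\ref{colimit}) it suffices to treat a
single Landweber spectrum $\EE$, say for $\MMM$.

The spectrum $\MGL$ is a sequential homotopy colimit of shifted Thom spectra
$X_j$ over finite Grassmannians, and these are pure by \cite[\S6.2]{NSO}. If $Z$ is
finite, then $[Z,\EE]=(\MGL_*(Z^\vee)\otimes_\LL\MMM)_0$. An element of this group
is a finite sum $\sum z_i\otimes m_i$ with $z_i\colon Z\to\Sigma^{2d_i,d_i}\MGL$.
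For large $j$ each $z_i$ factors through $\Sigma^{2d_i,d_i}X_j$. The given element
is then pulled back from the pure object $\bigvee_i\Sigma^{2d_i,d_i}X_j$.
\end{proof}

\begin{lemma}\label{resolution}
If $\EE$ is purely generated, there is a triangle
\[
\PP_1\xrightarrow{i}\PP_0\xrightarrow{p}\EE\xrightarrow{\delta}\Sigma\PP_1
\]
in which $\delta$ is phantom and $\PP_0$, $\PP_1$ are retracts of sums of pure
objects.
\end{lemma}
\begin{proof}
Let $p$ be the sum of all maps from pure objects to $\EE$. Then $\yy p$ is
surjective, so $\delta$ is phantom and $0\to\yy\PP_1\to\yy\PP_0\to\yy\EE\to0$ is
exact. It follows that $\yy\PP_1$ is projective.

We claim $\PP_1$ is purely generated. Let $g\colon Z\to\PP_1$ with $Z$ finite.
Write $ig=jg'$, where $j\colon X\to\PP_0$ is a finite subsum. Since $pjg'=0$, the map
$pj$ factors through the cone of $g'$, and hence through a pure object $X'$. Thus
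there are maps $k\colon X\to X'$ and $j'\colon X'\to\PP_0$ with $kg'=0$ and
$pj=pj'k$. Choose $l\colon X\to\PP_1$ with $il=j-j'k$. Then $ilg'=ig$, and $lg'=g$
because $\yy i$ is injective. This proves the claim.

Consequently there is a map $\PP\to\PP_1$ from a sum of pure objects such that
$\yy\PP\to\yy\PP_1$ is surjective. This surjection splits, and the splitting is
induced by a map $\PP_1\to\PP$. The composite $\PP_1\to\PP\to\PP_1$ is an isomorphism.
\end{proof}

The next result is a counterpart of \cite[Theorem 9.5]{NSO}. It does not require
an $\MGL$-module structure on the target.

\begin{proposition}\label{ext}
Let $\EE$ be purely generated and let $\FF$ be a Landweber spectrum for $\NNN$. Then
$\MGL_*\EE$ has projective dimension at most one over $\LL$. There are homomorphisms
\[
\partial_S\colon\Ext^1_\LL(\MGL_*\EE,\MGL_{[1]}(S)\otimes_\LL\NNN)
\longrightarrow[\EE_S,\FF_S],
\]
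natural in $S$, and $\partial_\Z$ is an isomorphism onto $\Ph(\EE,\FF)$.
\end{proposition}
\begin{proof}
Take a triangle as in Lemma \ref{resolution}. Since $\delta$ is phantom,
\[
0\to\MGL_*\PP_1\to\MGL_*\PP_0\to\MGL_*\EE\to0
\]
is a projective resolution. If $X$ is pure, then $(\MGL\wedge X)_S$ is free on an
$\LL$-basis of $\MGL_*X$. So the Kronecker pairing gives an isomorphism
\[
[\Sigma X_S,\FF_S]=(\FF_S)_{1,0}(X_S^\vee)
\cong\Hom_\LL(\MGL_*X,\MGL_{[1]}(S)\otimes_\LL\NNN),
\]
natural in $X$ and $S$. By compactness of pure objects it extends to a natural
isomorphism on their sums, and then on retracts of these. Now use the exact
sequence
\[
[\Sigma\PP_{0,S},\FF_S]\to[\Sigma\PP_{1,S},\FF_S]\xrightarrow{\delta^*}
[\EE_S,\FF_S]\xrightarrow{p^*}[\PP_{0,S},\FF_S].
\]
The cokernel of the first map is the stated $\Ext$-group. Over $\Z$, the kernel of
$p^*$ is $\Ph(\EE,\FF)$.
\end{proof}

\begin{lemma}\label{comodule}
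Let $C$ be a $\Gamma$-comodule which is flat over $\LL$, and let $\LL'$ be
$\LL\otimes\Q$ or $v_1^{-1}\LL/2$. Then $\Ext^1_\LL(C,W)=0$ for every $\LL'$-module $W$.
\end{lemma}
\begin{proof}
By flatness it suffices to show that $C\otimes_\LL\LL'$ is free. Every nonzero
comodule contains a nonzero homogeneous primitive: among the finitely many
nonzero values of the Landweber--Novikov operations on a nonzero homogeneous
element, take one of least degree. Hence every comodule has a transfinite
filtration whose subquotients are shifts of modules $\LL/J$, with $J$ an invariant
ideal.

The primitives of $\LL$ and $\LL/2$ are $\Z$ and $\F_2[v_1]$ \cite{Landweber}. So a
nonzero invariant ideal contains a nonzero integer, and an invariant ideal
properly containing $(2)$ contains a power of $v_1$. Now rationalize a filtration
of $C$, or invert $v_1$ in a filtration of $C/2$. Every subquotient becomes zero or
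free of rank one over $\LL'$.
\end{proof}

\begin{theorem}\label{phantoms}
Let $\EE$ be purely generated and let $\FF$ be a Landweber spectrum for $\NNN$.
\begin{enumerate}[(i)]
\item The group $\Ph(\EE,\FF)$ is annihilated by $2$.
\item It vanishes if $\NNN/(2,v_1)\NNN=0$.
\item If $-1$ is a $2^r$th power in $U(S)$ for all $r$, then $f_S=0$ for every
$f\in\Ph(\EE,\FF)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $C=\MGL_*\EE$, and let $\NNN'$ be the shift of $\NNN$ with
$\NNN'_m=\NNN_{m+1}$. Propositions \ref{coefficients} and \ref{ext} give
\begin{equation}\label{phantomgroup}
\Ph(\EE,\FF)\cong\Ext^1_\LL(C,\NNN'/2).
\end{equation}
This proves $(i)$. In case $(ii)$, the element $v_1$ acts surjectively on $\NNN/2$.
It acts injectively by Landweber exactness, so Lemma \ref{comodule} applies.

$(iii)$: The ring $\OO(S^{\sn})$ embeds into a finite product of fields. Hence the
sets of $2^r$th roots of $-1$ are finite, and they are nonempty by assumption. So
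there is a compatible system of such roots, that is, a homomorphism
$\Q/\Z_{(2)}\to U(S)$ sending $1/2$ to $-1$. By (\ref{symbol}), base change on
coefficients factors as
\[
\MGL_{[1]}(\Z)\otimes_\LL\NNN=\NNN'/2\longrightarrow\NNN'\otimes\Q/\Z_{(2)}
\longrightarrow\MGL_{[1]}(S)\otimes_\LL\NNN .
\]
Since $C$ has projective dimension at most one,
$\Ext^1_\LL(C,\NNN'\otimes\Q/\Z_{(2)})$ is a quotient of
$\Ext^1_\LL(C,\NNN'\otimes\Q)$. The latter vanishes by Lemma \ref{comodule}. We
conclude by naturality of $\partial_S$.
\end{proof}

\begin{theorem}\label{realization}
Over every base scheme $S$, the Landweber exact modules with
$\MMM/(2,v_1)\MMM=0$ admit a multiplicative realization. If $-1$ is a $2^r$th power
in $U(S)$ for all $r$, then the category of all Landweber exact modules admits
one. These realizations are compatible with base change.
\end{theorem}
\begin{proof}
Choose Landweber spectra $\EE_\MMM$ over $\Z$ \cite[Theorem 8.7]{NSO}. A multilinear
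map $\phi$ and the external product in $\MGL^{2*,*}$ give pairings
\[
[Z_1,\EE_{\MMM_1}]\times\dots\times[Z_k,\EE_{\MMM_k}]
\longrightarrow[Z_1\wedge\dots\wedge Z_k,\EE_\NNN],
\]
natural in the finite Tate objects $Z_i$. They respect identities, composition
and permutations, since the external product is unital, associative and
commutative. By (\ref{colimit}), such a pairing amounts to a transformation
$\yy(\EE_{\MMM_1}\wedge\dots\wedge\EE_{\MMM_k})\to\yy\EE_\NNN$. It is therefore induced
by a map $\EE_\phi$, which is unique up to phantom maps. As in
\cite[\S8]{NSO}, the map $(\EE_\phi)_S$ induces the required pairing of homology
theories on $\SH(S)$.

Each identity required of a multiplicative realization thus holds over $\Z$ up to
a phantom map from a finite smash product of Landweber spectra to some $\EE_\NNN$.
By Lemma \ref{pure} and Theorem \ref{phantoms}, this map is zero in the first
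case, and it becomes zero over $S$ in the second.
\end{proof}

\begin{remark}
The proof shows that the maps $(\EE_\phi)_S$ do not depend on the choice of the
$\EE_\phi$. It also shows that, for every algebra and every $S$, the
quasi-multiplication of \cite{NSO} satisfies the axioms of a commutative monoid
up to maps annihilated by $2$.

The group (\ref{phantomgroup}) vanishes as well when $\NNN'/2$ is the graded
Pontryagin dual of an $\LL$-module $W$, since it is then dual to a component of
$\Tor_1^\LL(C,W)=0$. Such modules may be added to the first assertion of the
theorem. They include those for which $\NNN/2$ is finite in each degree, and the
Lubin--Tate rings over finite fields.
\end{remark}

\section{Operations on coefficient rings}
Fix $r\geq1$ and put $n\equiv2^r$. Let $A$ be an ungraded commutative ring with
elements $v$ and $\varpi$ such that $\varpi^n=2$.

\begin{definition}\label{types}
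Let $q\colon A\to A/2^r$ be a map such that
\begin{equation}\label{continuity}
q(x+v^ey)\equiv q(x)\pmod{v^e}
\end{equation}
for all $x,y\in A$ and all positive multiples $e$ of $n$.
\begin{enumerate}[(i)]
\item We call $q$ an operation of the first kind if it is additive and
\begin{equation}\label{first}
\sum_{i=0}^{n-1}\varpi^{n-1-i}q(\varpi^ix)=2^{r-1}vx .
\end{equation}
\item We call $q$ an operation of the second kind if $q(x+y)-q(x)-q(y)$ is
biadditive and, for all $j\in\Z$,
\begin{equation}\label{second}
q(jx)=j^2q(x)+\tbinom j2\,2^{r-1}vx^2 .
\end{equation}
\end{enumerate}
An operation on $A$ is an operation of either kind.
\end{definition}

\begin{proposition}\label{operations}
Suppose $\AAA=A[u^{\pm1}]$, with $u$ of degree one, is a Landweber exact
$\LL$-algebra in which $v_1=vu$. Let $\EE$ be a Landweber spectrum for $\AAA$ over a
scheme $S$ such that $-1$ is not a $2^r$th power in $U(S)$.
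\begin{enumerate}[(i)]
\item If some $f\in[\EE,\EE]$ with $f^n=2$ induces multiplication by $\varpi$ on
$\EE_{**}$, then $A$ has an operation of the first kind. This is the case if $\EE$
has an associative product.
\item If $\EE$ has a commutative product, then $A$ has an operation of the second
kind.
\end{enumerate}
\end{proposition}
\begin{proof}
The class of $-1$ in $U(S)\otimes\Z/2^r$ has order two. Since $\Z/2^r$ is
self-injective, there is a homomorphism $\chi\colon U(S)\to\Z/2^r$ with
$\chi(-1)=2^{r-1}$. Define
\[
\theta\colon\EE_{[1]}=\MGL_{[1]}(S)\otimes_\LL\AAA\xrightarrow{\lambda}
U(S)\otimes\AAA\xrightarrow{\chi,\ u\mapsto1}A/2^r .
\]
This map is $A$-linear, and $\theta(v_1z)=v\theta(z)$. We regard $x\in A$ as the
element $1\otimes x$ of $\EE_{0,0}$. Proposition \ref{coefficients} gives
$\theta(\eta x)=2^{r-1}vx$.

Suppose $\mu$ is an associative product, and put
$\ell_x\equiv\mu(x\wedge\id)$ for $x\in A$. Then $\ell_x$ is additive in $x$, and
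$\ell_x\ell_y=\ell_{xy}$. The idempotent $\ell_1$ is an isomorphism on $\pi_{**}$,
hence it is the identity. So $f=\ell_\varpi$ is as in $(i)$.

In case $(i)$, take $\omega$ as in Lemma \ref{root} and put
$q(x)\equiv\theta(\omega x)$. In case $(ii)$, put $q(x)\equiv\theta(Q(x))$. Lemmas
\ref{root} and \ref{cupone} give all the required properties except
(\ref{continuity}).

To prove (\ref{continuity}) we pass to the $\MGL$-module $\EE'\equiv\MGL\wedge\EE$.
Its homotopy is
\[
\EE_{**}(\MGL)=\MGL_{**}\MGL\otimes_\LL\AAA .
\]
The tensor product is formed along one of the two units, and the module structure
of $\EE'$ acts through the other. Let $h\colon\EE_{**}\to\EE'_{**}$ be the Hurewicz
map. The counit of $\MGL_{**}\MGL$ defines an $\MGL_{**}$-linear map
$\epsilon\colon\EE'_{**}\to\EE_{**}$ with $\epsilon h=\id$. As $2^r$ divides $e$, we
have $\eta_L(v_1)^e\equiv\eta_R(v_1)^e$ modulo $2^{r+1}$. Hence for $y\in A$ we may
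write
\begin{equation}\label{hurewicz}
h(v^ey)=v_1^e\cdot w+2^{r+1}z,\qquad w=h(u^{-e}y),\quad z\in\EE'_{0,0}.
\end{equation}
For any map $\psi\colon\Sigma\EE\to\EE$, the map $\MGL\wedge\psi$ is $\MGL$-linear.
Applying it to (\ref{hurewicz}), followed by $\epsilon$ and $\theta$, we obtain
\begin{equation}\label{stable}
\theta(\psi(v^ey))\in v^e(A/2^r).
\end{equation}
With $\psi=\omega$, this completes the proof of $(i)$.

For $(ii)$ we have $Q(x+v^ey)=Q(x)+Q(v^ey)+b(x\otimes v^ey)$, and (\ref{stable})
applies to $\psi=b(x\otimes\id)$. It remains to treat $Q(v^ey)$. Let $D'$ be the
functor $D$ for $\MGL$-modules, and let $Q'$ be the cup-$1$ square of $\EE'$ defined
by $\MGL\wedge\bar\mu$. Then $hQ=Q'h$. By (\ref{hurewicz}) and Lemma \ref{cupone},
\[
hQ(v^ey)\equiv Q'(v_1^e\cdot w)\pmod{2^r}.
\]
Write $\MGL(j)$ for $\Sigma^{2j,j}\MGL$. The element $v_1^e\cdot w$ is the composite
of module maps
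\[
\MGL(0)\xrightarrow{v_1}\MGL(-1)\xrightarrow{v_1}\cdots\xrightarrow{v_1}
\MGL(-e)\xrightarrow{w}\EE' .
\]
Since $\MGL$ is oriented, the symmetry of $\MGL(j)\wedge_\MGL\MGL(j)$ is homotopic to
the identity. By (\ref{torus}), each $D'(\MGL(j))$ is thus free of rank two, and
each $D'(v_1)$ is given by an upper triangular matrix whose diagonal entries are
$v_1^2$ up to sign. All entries of a product of $e$ such matrices are divisible by
$v_1^{2e-2}$, and $2e-2\geq e$. Therefore $Q'(v_1^e\cdot w)\in v_1^e\,\EE'_{**}$.
Applying $\epsilon$ and $\theta$ gives $q(v^ey)\in v^e(A/2^r)$.
\end{proof}

\section{Elliptic theories without ring structures}\label{section:elliptic}
Consider the Weierstrass curve
\begin{equation}\label{curve}
Y^2+vXY+Y=X^3
\end{equation}
over $\Z_{(2)}[v]$, with discriminant $\Delta=v^3-27$. The $2$-series of its formal
group law is $2z-vz^2-7z^4+\cdots$, so the height is two modulo $(2,v)$. If $A$ is a
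$\Z_{(2)}[v,\Delta^{-1}]$-algebra on which $(2,v)$ is a regular sequence, then
(\ref{curve}) is an elliptic curve over $A$ and $A[u^{\pm1}]$ is Landweber exact.
With a suitable choice of the sign of $v_1$ we have $v_1=vu$.

We keep $r$ and $n=2^r$, and put
\[
B\equiv\Z_{(2)}[\varpi]/(\varpi^n-2),\qquad R\equiv B[\![v]\!].
\]
The ring $B$ is a countable discrete valuation ring with residue field $\F_2$, and
$\Delta$ is a unit in $R$. We call a ring $B[v]\subseteq A\subseteq R$ \emph{dense} if
$A\cap v^eR=v^eA$ for all $e$. In this case $R$ is the $v$-adic completion of $A$. By
(\ref{continuity}), an operation on $A$ then induces an operation
$q\colon R\to R/2^r$ of the same kind, and
\begin{equation}\label{preserve}
q(A)\subseteq\mathrm{im}(A\to R/2^r).
\end{equation}
Our aim is to find dense rings for which (\ref{preserve}) is impossible.

\subsection{A finitely generated example}
\begin{proposition}\label{finite}
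Let $r=1$ and $t=1+v+v^3$. The ring
\[
A=\Z_{(2)}[\sqrt2,\ v,\ \Delta^{-1},\ \sqrt2/t]\subseteq R
\]
admits no operation, and $(2,v)$ is a regular sequence on $A$.
\end{proposition}
\begin{proof}
Here $\varpi=\sqrt2$. Since $(\varpi,t)$ is a regular sequence in $B[v]$, we have
$A\cong B[v,\Delta^{-1},s]/(st-\varpi)$. The element $v$ is not a zero divisor in
$A/\varpi=\F_2[v,\Delta^{-1},s]/(st)$, hence it is not one in $A/2$. The elements
$t$ and $\Delta$ are units in $B[v]/v^e$. So $A/v^e=B[v]/v^e=R/v^e$, and $A$ is dense.

Let $q$ be an operation on $R$, and put $x=1/t\in R$. Both $\varpi x$ and $2x$ belong
to $A$. Depending on the kind of $q$, (\ref{first}) or (\ref{second}) gives
\[
q(\varpi x)\equiv v/t\qquad\text{or}\qquad q(2x)\equiv v/t^2\pmod{\varpi}.
\]
The image of $A$ in $R/\varpi=\F_2[\![v]\!]$ is $\F_2[v,(v^3+1)^{-1}]$. It contains
neither element, because $t$ is irreducible over $\F_2$ and does not divide
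$v(v^3+1)$. Thus (\ref{preserve}) fails.
\end{proof}

\subsection{Regular local examples}
Now let $r$ be arbitrary. The localization $R_{(\varpi)}$ is a discrete valuation
ring with residue field $\F_2(\!(v)\!)$. In this subsection a \emph{field} means a
subfield $K$ of the fraction field of $R$ which contains $B[v]$. It is \emph{small}
if its cardinality is less than $\cont\equiv2^{\aleph_0}$. Put
\[
\Lambda_K\equiv(K\cap R_{(\varpi)})/2^r\ \subseteq\ R_{(\varpi)}/2^r .
\]
We view the values of operations on $R$ as elements of $R_{(\varpi)}/2^r$.

Elements of $R$ are \emph{independent} over $K$ if their images in
$\F_2(\!(v)\!)$ are algebraically independent over the residue field of $\Lambda_K$.
A single independent element is called \emph{generic}. If $K$ is small, then $R$
contains an independent set of cardinality $\cont$.

Let $\Lambda_K(T_1,\dots,T_k)$ be obtained from $\Lambda_K[T_1,\dots,T_k]$ by
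inverting the polynomials which have a unit among their coefficients. These are
not zero divisors. If $x_1,\dots,x_k$ are independent over $K$, then the value at
$(x_1,\dots,x_k)$ of a polynomial over $K$ has $\varpi$-adic valuation equal to the
least valuation of a coefficient. So evaluation is an isomorphism
\begin{equation}\label{gauss}
\Lambda_K(T_1,\dots,T_k)\xrightarrow{\ \cong\ }\Lambda_{K(x_1,\dots,x_k)}.
\end{equation}

\begin{lemma}\label{intersection}
If $K\subseteq K'$ and $x$ is generic over $K'$, then
$\Lambda_{K(x)}\cap\Lambda_{K'}=\Lambda_K$.
\end{lemma}
\begin{proof}
Suppose $y\in\Lambda_{K'}$ equals $g(x)/d(x)$, where $g,d\in\Lambda_K[T]$ and $d$ has a
unit coefficient. By (\ref{gauss}) for $K'$ we have $yd=g$ in $\Lambda_{K'}[T]$.
Comparing that coefficient shows $y\in\Lambda_K$.
\end{proof}

\begin{lemma}\label{step}
Let $q$ be an operation on $R$ and $K$ a small field. Then there is an element
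$x\in R$, generic over $K$, such that $q(x)\notin\Lambda_{K(x)}$.
\end{lemma}
\begin{proof}
Suppose not, and write $\Lambda=\Lambda_K$. For every generic $x$ there is then a
unique $f_x\in\Lambda(T)$ with $q(x)=f_x(x)$. By (\ref{gauss}), relations between
values of $q$ at independent elements become identities of rational functions.

Assume $q$ is of the first kind. For independent $x,y$ we have
$f_{x+y}(X+Y)=f_x(X)+f_y(Y)$. Differentiation gives
$f_x'(X)=f_{x+y}'(X+Y)=f_y'(Y)$. Given two generic elements, there is a third which
is independent of each of them. Hence $c\equiv f_x'(x)$ is the same element of
$R_{(\varpi)}/2^r$ for all generic $x$. Let $x,y$ be independent. The elements
$z_i=x+\varpi^iy$ are generic, and (\ref{first}) for $y$ yields
\[
\sum_{i=0}^{n-1}\varpi^{n-1-i}\bigl(f_{z_i}(X+\varpi^iY)-f_x(X)\bigr)=2^{r-1}vY .
\]
Differentiating with respect to $Y$ and evaluating at $(x,y)$, we get
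$n\varpi^{n-1}c=2^{r-1}v$. The left hand side is zero because $n=2^r$, and the right
hand side is not. This is a contradiction.

Assume $q$ is of the second kind. We first find a generic $y$ such that $f_y$ and
$f_{-y}$ differ by a constant. Biadditivity gives
\[
q(x+y+z)-q(x+y)-q(x+z)+q(x)=q(y+z)-q(y)-q(z).
\]
For independent $x,y,z$ it follows that
\[
G(X,Y,Z)\equiv f_{x+y+z}(X+Y+Z)-f_{x+y}(X+Y)-f_{x+z}(X+Z)+f_x(X)
\]
satisfies $G(X,Y,Z)=G(X',Y,Z)$. We may substitute $Y=Z=0$ in this identity, since
every denominator retains a unit coefficient. Thus $G(X,0,0)=G(X',0,0)$, and
$G(X,0,0)\in\Lambda$ by Lemma \ref{intersection}. Let $\langle x\rangle$ be the class
of $f_x$ in the abelian group $\Lambda(T)/\Lambda$. After a linear change of
variables, we have shown
\begin{equation}\label{affine}
\langle x_1+x_2-x_3\rangle=\langle x_1\rangle+\langle x_2\rangle-\langle x_3\rangle
\qquad\text{for independent }x_1,x_2,x_3 .
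\end{equation}
The group $\Lambda(T)/\Lambda$ has fewer than $\cont$ elements. So there are
independent $a,b,z,w$ with $\langle a\rangle=\langle b\rangle$. Put $y=b-a$. By
(\ref{affine}) we have $\langle z\pm y\rangle=\langle z\rangle$. Applying
(\ref{affine}) to the independent triples $z\pm y$, $w$, $z+w$ gives
\[
\langle\pm y\rangle=\langle z\rangle+\langle w\rangle-\langle z+w\rangle .
\]
Hence $f_{-y}=f_y+c$ for some $c\in\Lambda$.

Now (\ref{second}) with $j=-1$ reads $f_y(-T)+c=f_y(T)+2^{r-1}vT^2$. Write $f_y=g/d$.
After multiplying $g$ and $d$ by $d(-T)$, we may assume that $d$ is a polynomial in
$T^2$. Then
\[
g(-T)-g(T)=d(T)\,(2^{r-1}vT^2-c).
\]
Only odd powers of $T$ occur on the left and only even powers on the right. So both
sides vanish. Since $d$ is not a zero divisor we get $2^{r-1}v=0$ in $\Lambda$, a
contradiction.
\end{proof}

\begin{proposition}\label{local}
For every $r\geq1$ there is a field $K$ such that $A_r\equiv K\cap R$ admits no
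operation. The ring $A_r$ contains $\Delta^{-1}$, and $(2,v)$ is a regular sequence
on it. It is a regular local ring of dimension two.
\end{proposition}
\begin{proof}
For every field $K$ and every nonzero $a\in B[v]$, the ring $A=K\cap R$ satisfies
$A\cap aR=aA$. Hence $A$ is dense and contains $\Delta^{-1}$. Moreover $A/2$ embeds
into $(B/2)[\![v]\!]$, so $(2,v)$ is a regular sequence. The last assertion, which
we shall not use, is a theorem of Valabrega \cite{Valabrega}: it holds for the
intersection of $B[\![v]\!]$ with any subfield of its fraction field containing
$B[v]$.

By (\ref{continuity}), an operation on $R$ is determined by its values on the
countable ring $B[v]$. So the operations can be listed as $q_\alpha$, where $\alpha$
runs through the ordinals less than some cardinal $\kappa\leq\cont$. We choose
$x_\alpha,y_\alpha\in R$ recursively. Let $K'_\alpha$ be the field generated by $B[v]$
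and the $x_\beta,y_\beta$ with $\beta<\alpha$. It is small. By Lemma \ref{step} we can
choose $x_\alpha$ generic over $K'_\alpha$ with
\begin{equation}\label{outside}
q_\alpha(x_\alpha)\notin\Lambda_{K'_\alpha(x_\alpha)} .
\end{equation}
Let $y_\alpha\in R$ be a lift of $q_\alpha(x_\alpha)$.

For $\gamma\leq\kappa$, let $K_\gamma$ be the field generated by $B[v]$ and only the
$x_\beta$ with $\beta<\gamma$. Put $K\equiv K_\kappa$. We claim
$q_\alpha(x_\alpha)\notin\Lambda_K$ for all $\alpha$. Otherwise, let $\gamma$ be least
with $q_\alpha(x_\alpha)\in\Lambda_{K_\gamma}$. Then $\gamma$ is not a limit ordinal, and
$\gamma>\alpha+1$ by (\ref{outside}). So $\gamma=\beta+1$ with $\beta>\alpha$. Since
$y_\alpha\in K'_\beta$, Lemma \ref{intersection} gives
\[
q_\alpha(x_\alpha)\in\Lambda_{K_\beta(x_\beta)}\cap\Lambda_{K'_\beta}=\Lambda_{K_\beta},
\]
contrary to the choice of $\gamma$. This proves the claim. As $x_\alpha\in K\cap R$,
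no $q_\alpha$ satisfies (\ref{preserve}) for $A=K\cap R$.
\end{proof}

\begin{theorem}\label{counterexample}
Suppose $-1$ is not a $2^r$th power in $\OO(S^{\sn})$. Let $A$ be the ring $A_r$ or,
if $r=1$, the ring of Proposition \ref{finite}. Give $A[u^{\pm1}]$ the formal group
law of the elliptic curve (\ref{curve}).
\begin{enumerate}[(i)]
\item The algebra $A[u^{\pm1}]$ is Landweber exact, and none of its Landweber
spectra over $S$ has an associative product or a commutative product.
\item The full subcategory of $\LL$-modules consisting of the finite sums of copies
of $A[u^{\pm1}]$ has no realization over $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part $(i)$ follows from Propositions \ref{operations}, \ref{finite} and
\ref{local}. For $(ii)$, note that a realization preserves finite sums, as one
checks on $\pi_{**}$. It is therefore an additive functor. So it carries
multiplication by $\varpi$ to a map $f$ as in Proposition \ref{operations}$(i)$, and
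$A$ would admit an operation.
\end{proof}

\section{The criterion on the base scheme}
\begin{theorem}\label{main}
For a noetherian scheme $S$ of finite Krull dimension the following are
equivalent.
\begin{enumerate}[(i)]
\item For every $r\geq1$, the element $-1$ is a $2^r$th power in $\OO(S^{\sn})$.
\item The category of all Landweber exact modules has a multiplicative
realization over $S$.
\item For every Landweber exact algebra $\AAA$, the ring homology theory
$\MGL_{**}(-)\otimes_\LL\AAA$ is represented by a commutative monoid in
$\SH(S)_\TT$.
\item Every Landweber exact algebra has a Landweber spectrum over $S$ with an
associative product.
\item Every Landweber exact algebra has a Landweber spectrum over $S$ with a
commutative product.
\item The category of all Landweber exact modules has a realization over $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{realization} shows that $(i)$ implies $(ii)$. Clearly $(ii)$ implies
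$(iii)$ and $(vi)$, and $(iii)$ implies $(iv)$ and $(v)$. By Theorem
\ref{counterexample}, each of $(iv)$, $(v)$ and $(vi)$ implies $(i)$.
\end{proof}

\begin{remark}
If $S$ is normal and connected, condition $(i)$ says that its function field has
characteristic $2$ or contains primitive $2^r$th roots of unity for all $r$. If $S$
is of finite type over $\Z$, it says that $2$ is nilpotent on $S$, since otherwise
$S$ has a finite residue field of odd characteristic.
\end{remark}

\end{document}
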